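\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\mathrm{fin}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Cyclic Cohomology of Foliations\\ and Holonomy of Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclic cohomology of the convolution algebra of a foliation has a part carried by holonomy of finite order, where the classes of index theory lie, and a part carried by holonomy of infinite order. We determine in which codimensions the second part must vanish in the periodic theory.

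It vanishes for every smooth foliation of codimension one and every twisting gerbe, with no assumption of compactness, separation or regularity of fixed point sets. In particular, the periodic cyclic cohomology of a transversely oriented foliation of codimension one is, up to a shift of degree, the cohomology of its classifying space. In each higher codimension we construct foliations for which the second part is infinite dimensional. They can be taken either on a closed manifold or with Hausdorff holonomy groupoid.
\end{abstract}

\chapter{Introduction}

Connes proposed to study the leaf space of a foliation through the convolution algebra $C_c^\infty(\G)$ of its holonomy groupoid $\G$, with periodic cyclic cohomology taking the place of de Rham theory \cite{connes94}. His map $\Phi$ turns cohomology classes of the classifying space $B\G$ into cyclic cocycles. When the product is twisted by a gerbe $(L,\mu)$, cocycles of the same kind were constructed by J.-L.~Tu and P.~Xu for proper groupoids \cite{tuxu}, and by E.~Angel for actions of discrete groups which need not be proper \cite{angel}. Behind these constructions lies the question of whether geometry of this kind accounts for all of $HP^*(C_c^\infty(\G,L))$.

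The question can be made precise by localizing at the loops of $\G$. This method is due to D.~Burghelea for groups \cite{burghelea}. It was carried out by V.~Nistor for crossed products \cite{nistor}, by J.-L.~Brylinski and Nistor for Hausdorff \'etale groupoids \cite{bn}, and by M.~Crainic for all \'etale groupoids \cite{crainic}. The units contribute the cohomology of $B\G$, and the other loops of finite order contribute terms of a similar nature. On the loops of infinite order, Crainic identifies the periodicity operator $S$ with the product by an Euler class. Their contribution therefore vanishes when that class is nilpotent. Such a vanishing statement is a form of the abstract Selberg principle; compare \cite{bb}.

For a general \'etale groupoid the principle fails, since it fails for some discrete groups. A holonomy groupoid, however, consists of germs of diffeomorphisms of a fixed dimension, and this restricts its centralizers. To our knowledge it had not been decided whether the restriction forces the principle to hold. We show that it does so in codimension one and in no higher codimension.

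More precisely, let $C^{\fin}$ be the cyclic complex of chains which vanish near the loops of infinite order. We prove that the restriction map
\[
HP^*(C_c^\infty(\G,L))\longrightarrow HP^*(C^{\fin})
\]
is an isomorphism for every foliation of codimension one and every gerbe. For a transversely oriented foliation and the trivial gerbe this completes the computation:
\[
HP^i(C_c^\infty(\G))\;\cong\bigoplus_{k\equiv i+1 \ (\mathrm{mod}\ 2)} H^k(B\G;\C).
\]
In each codimension $q\geq 2$ we give foliations for which the restriction map has infinite dimensional kernel. The new classes are explicit traces, obtained by summing over conjugacy classes of holonomy germs.

The difficulty in codimension one is that the fixed points of a holonomy map may form an arbitrary closed set, along which its centralizer acts. We show that every compactly generated part of this action has finite orbits. The estimate behind this comes from the distortion arguments of A.~Schwartz, R.~Sacksteder and N.~Kopell \cite{schwartz,sacksteder,kopell}. Finiteness of the orbits lets us give each entry of a cyclic string a weight $w_i$, with $\sum w_i=1$, and the formula $f\mapsto w_0Nf$ then lifts cyclic cycles to Hochschild cycles. This is a variant of the fact that a derivation acts by zero after composition with $S$ \cite{goodwillie}. When $\G$ is not Hausdorff the weights need not be globally defined, so we build them on finite presentations of the complex.

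In codimension two we realize the Heisenberg group of infinite rank by germs at the origin of the plane. Its abelianization acts by skew products over Liouville rotations, in the manner of Besicovitch's cylinder transformations \cite{besicovitch}. The cocycle is chosen so that a dense set of points have finite orbits under the local action. The center is then made to rotate small discs placed along these orbits. Nilpotent actions on the line were built by permuting intervals in a similar way in \cite{ff}.

There are limits to what is proved here. We do not obtain an example which is both on a closed manifold and has Hausdorff groupoid. For a nontrivial gerbe we do not identify $HP^*(C^{\fin})$ with a twisted de Rham group. Our results also leave open Burghelea's conjecture that the principle holds for groups with a finite classifying space.

Chapter 2 fixes notation and states the theorems on cyclic homology that we quote. Chapter 3 contains the dynamics in dimension one, and Chapter 4 the construction in the plane. Both are applied to cyclic cohomology in Chapter 5, which ends with the main theorem.

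\chapter{Preliminaries}

\section{\'Etale groupoids}

All manifolds and maps are of class $C^\infty$. An \'etale groupoid $\G$ has a Hausdorff manifold of objects $T$, but its manifold of arrows need not be Hausdorff. The source and range maps are $s$ and $r$, and $gh$ is defined when $s(g)=r(h)$. A \emph{bisection} is an open set of arrows on which $s$ and $r$ are injective. It defines a local diffeomorphism of $T$.

\begin{defn}
The groupoid $\G$ is \emph{effective} if it is an open subgroupoid, containing all units, of the groupoid of germs of local diffeomorphisms of $T$.
\end{defn}

\begin{ex}
The holonomy groupoid of a foliation of codimension $q$, restricted to a complete transversal, is effective with $\dim T=q$. We always use this model. The cyclic theories of its convolution algebra do not depend on the transversal \cite[\S4.4]{crainic}.
\end{ex}

\begin{defn}
Let $\B=\{g\in\G: s(g)=r(g)\}$ be the space of \emph{loops}, and let $\B_\infty$ be the set of loops of infinite order. For a subset $O\subset\B$ invariant under conjugation, its space of \emph{strings} is
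\[
O^{(n)}=\{(g_0,\ldots,g_n)\in\G^{n+1} : g_0\cdots g_n \text{ is defined and lies in } O\}.
\]
The structure maps of strings are
\begin{equation}\label{eq:structure}
\begin{aligned}
t(g_0,\ldots,g_n)&=(g_n,g_0,\ldots,g_{n-1}),\\
d_i(g_0,\ldots,g_n)&=(g_0,\ldots,g_ig_{i+1},\ldots,g_n)\quad (0\le i<n),\qquad d_n=d_0t .
\end{aligned}
\end{equation}
\end{defn}

These maps are local homeomorphisms. Since $T$ is open in $\G$, the condition $g^k\in T$ is open for every $k$. Hence $\B_\infty$ is closed.

\section{Cyclic cohomology}

We follow \cite{loday}. A \emph{precyclic module} is a sequence of complex vector spaces $P_n$ with operators $d_i$ and $t$ satisfying the identities of the cyclic category which do not involve degeneracies. On $P_n$ put
\[
\lambda=(-1)^nt,\qquad N=\sum_{j=0}^n\lambda^j,\qquad b'=\sum_{i=0}^{n-1}(-1)^id_i,\qquad b=b'+(-1)^nd_n .
\]
Then $b'N=Nb$. The cyclic homology $HC_*(P)$ is the homology of $(P/(1-\lambda)P,b)$. The quotient map induces $I:H_*(P,b)\to HC_*(P)$, and the periodicity operator $S:HC_n(P)\to HC_{n-2}(P)$ satisfies $SI=0$. The periodic theories satisfy
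\begin{equation}\label{eq:periodic}
0\to{\varprojlim_S}^1HC_{i+1+2m}\to HP_i\to\varprojlim_S HC_{i+2m}\to0,
\qquad HP^i=\varinjlim_S\,(HC_{i+2m})^* .
\end{equation}
A short exact sequence of precyclic modules gives long exact sequences in these theories. Our cochains are arbitrary linear functionals. The traces constructed below are continuous, so their classes are independent in the continuous theory as well.

\begin{thm}[{\cite{burghelea}; see also \cite{nistor}}]\label{thm:burghelea}
Let $z$ be a central element of infinite order in a group $Z$, and let $P(Z,z)$ be the precyclic module spanned by the tuples of elements of $Z$ with product $z$. Then $HC_n(P(Z,z))\cong H_n(Z/\langle z\rangle;\C)$. Up to a nonzero scalar, $S$ is the cap product with the class in $H^2(Z/\langle z\rangle;\Z)$ of the extension $Z$.
\end{thm}

\section{Gerbes and twisted convolution algebras}

A \emph{gerbe} on $\G$ is a line bundle $L$ on the manifold of arrows, with smooth associative isomorphisms $\mu:L_g\otimes L_h\to L_{gh}$. The product of $C_c^\infty(\G,L)$ is
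\[
(f_1*f_2)(g)=\sum_{g_1g_2=g}\mu\bigl(f_1(g_1)\otimes f_2(g_2)\bigr).
\]

Compact supports on non-Hausdorff spaces are taken in the sense of Crainic and Moerdijk; see \cite{cm} and \cite[\S2.2]{crainic}. Let $\F$ be a c-soft sheaf on a locally compact, locally Hausdorff space $X$. Then $\Gamma_c(X,\F)$ is the span, in the product of the stalks, of the extensions by zero of compactly supported sections over Hausdorff open sets. For a cover of $X$ by Hausdorff open sets $U$, and for a closed set $A$, the sequences
\begin{gather}
\bigoplus_{U,U'}\Gamma_c(U\cap U',\F)\to\bigoplus_U\Gamma_c(U,\F)\to\Gamma_c(X,\F)\to0,\label{eq:MV}\\
0\to\Gamma_c(X\setminus A,\F)\to\Gamma_c(X,\F)\to\Gamma_c(A,\F|_A)\to0\label{eq:closed}
\end{gather}
are exact. Restriction of a sheaf keeps its stalks, so sections of $\F|_A$ are germs along $A$.

\begin{defn}
Let $\F_n$ be the sheaf of smooth sections of $L^{\boxtimes(n+1)}$ on $\G^{n+1}$. The precyclic module of $C_c^\infty(\G,L)$ is $C_n=\Gamma_c(\G^{n+1},\F_n)$. For an invariant set $O$ which is open or closed in $\B$, put
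\[
C_n(O)=\Gamma_c\bigl(O^{(n)},\F_n|_{O^{(n)}}\bigr).
\]
In both cases $t$ permutes the variables. The face $d_i$ restricts a section to the locus where the two relevant arrows are composable, applies $\mu$, and sums over the fibers of multiplication. We define $C^{\fin}$ by the exact sequence
\begin{equation}\label{eq:fin}
0\to C^{\fin}\to C\to C(\B_\infty)\to0 .
\end{equation}
\end{defn}

\begin{thm}[\cite{bn,crainic,cm}]\label{thm:crainic}
Let the gerbe be trivial.
\begin{enumerate}
\item[(a)] The restriction $C\to C(\B)$ induces isomorphisms in cyclic homology, and hence in periodic homology and cohomology.
\item[(b)] If $\dim T=q$ and $\G$ preserves an orientation of $T$, then
\[
HP^i(C(T))\cong\bigoplus_{k\equiv i+q\ (\mathrm{mod}\ 2)}H^k(B\G;\C).
\]
\end{enumerate}
\end{thm}

Part (a) is the reduction to loops. Part (b) is the computation at the units \cite[Theorem 4.1.3 and \S4.3]{crainic}, expressed through Poincar\'e duality. The cohomology of $B\G$ is sheaf cohomology.

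\chapter{Commuting germs in dimension one}

\section{A distortion estimate}

\begin{lem}\label{lem:distortion}
Let $x$ be a local diffeomorphism of $\R$ defined near a compact set $Y$ of its fixed points. Let $p_0,p_1,\ldots$ be distinct points of $Y$, and let $h_n$ be local diffeomorphisms with $h_n(p_n)=p_{n+1}$. Suppose that there are $\delta,K>0$ such that:
\begin{enumerate}
\item[(i)] on $[p_n-\delta,p_n+\delta]$ the map $h_n$ is defined, $h_nx=xh_n$, and $|h_n''/h_n'|\le K$;
\item[(ii)] there are closed intervals $I_n\ni p_n$ with $0<|I_n|\le\delta$, $h_n(I_n)=I_{n+1}$ and $\sum|I_n|<\infty$.
\end{enumerate}
Then $x$ is the identity near $p_0$.
\end{lem}

\begin{proof}
Put $H_n=h_{n-1}\cdots h_0$ and $a_n=|H_n'(p_0)|$. The oscillation of $\log|H_n'|$ on $I_0$ is at most $K\sum_k|I_k|$. Hence $a_n$ is bounded by a constant times $|I_n|/|I_0|$, and $A=\sum a_n$ is finite.

Choose $\varepsilon>0$ with $2\varepsilon A\le\delta$ and $2K\varepsilon A\le\log2$, and let $V=[p_0-\varepsilon,p_0+\varepsilon]$. We claim that $H_n$ is defined on $V$ and that
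\begin{equation}\label{eq:distortion}
a_n/2\le|H_n'|\le2a_n\quad\text{on }V .
\end{equation}
Suppose this holds up to the index $n$. Then $|H_k(y)-p_k|\le2\varepsilon a_k\le\delta$ for $y\in V$ and $k\le n$. So $H_{n+1}$ is defined on $V$, and
\[
\bigl|\log|H_{n+1}'(y)|-\log a_{n+1}\bigr|\le K\sum_{k\le n}2\varepsilon a_k\le\log2 .
\]
This proves the claim.

If $x$ is not the identity near $p_0$, choose $y$ with $y,x(y)\in V$ and $x(y)\ne y$. Put $y_n=H_n(y)$, so that $x(y_n)=H_n(x(y))$. By \eqref{eq:distortion},
\[
\frac{|x(y_n)-y_n|}{|y_n-p_n|}\ \ge\ \frac{|x(y)-y|}{4|y-p_0|}=:c>0 .
\]
As $x(p_n)=p_n$, there is a point $\xi_n$ between $p_n$ and $y_n$ with $|x'(\xi_n)-1|\ge c$. Also $|\xi_n-p_n|\le2\varepsilon a_n\to0$. A subsequence of $(p_n)$ converges to a point $p\in Y$, and then $|x'(p)-1|\ge c$. But $p$ is a limit of distinct fixed points of $x$, so $x'(p)=1$. This is a contradiction.
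\end{proof}

\begin{lem}\label{lem:fix}
Let $x$ and $h$ be local diffeomorphisms of $\R$ which fix $p$ and commute near $p$, with $h'(p)>0$. Let $y$ be a fixed point of $x$, sufficiently close to $p$, at which the germ of $x$ is nontrivial. Then $h(y)=y$.
\end{lem}

\begin{proof}
Choose $\delta$ so that $x$ and $h^{\pm1}$ are defined and commute on $[p-2\delta,p+2\delta]$, and let $|y-p|<\delta$. Suppose $h(y)\ne y$. After replacing $h$ by its inverse if necessary, $h(y)$ lies between $p$ and $y$. The points $p_n=h^n(y)$ form a strictly monotone sequence of fixed points of $x$. Apply Lemma \ref{lem:distortion}, taking for $Y$ the closure of this sequence and for $I_n$ the interval from $p_n$ to $p_{n+1}$. It shows that the germ of $x$ at $y$ is trivial, a contradiction.
\end{proof}

We will use Kopell's theorem in the following form \cite{kopell}, \cite[\S4.1]{navas}. If a germ of a smooth diffeomorphism of $[0,\infty)$ at $0$ has $0$ as an isolated fixed point, then its centralizer among such germs of diffeomorphisms is abelian.

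\begin{lem}\label{lem:character}
Let $Z$ be a group of germs of diffeomorphisms of $(\R,0)$, and let $x\in Z$ be central of infinite order. There is a homomorphism $\chi:Z\to\R$ with $\chi(x)=1$.
\end{lem}

\begin{proof}
Let $Z^+$ be the subgroup preserving orientation. The transfer from $Z$ to the abelianization of $Z^+$ sends $x$ to the class of $x^{[Z:Z^+]}$. We may therefore assume that $Z=Z^+$. We may also assume that $x$ moves points arbitrarily close to $0$ on the right. It suffices to exclude a relation $x^k=\prod_i[a_i,b_i]$ with $k\ge1$ and $a_i,b_i\in Z$.

Choose representatives for the germs in such a relation. Take a moved point $y>0$ very close to $0$, and let $p\geq0$ be the largest fixed point of $x$ below $y$. By Lemma \ref{lem:fix}, all the $a_i$ and $b_i$ fix $p$. Their right germs at $p$ commute with one another by Kopell's theorem. Thus $x^k$ is the identity just to the right of $p$, where $x$ has no fixed point. This is impossible.
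\end{proof}

\section{Finiteness of orbits}

\begin{defn}
A \emph{commuting system} consists of:
\begin{enumerate}
\item[(i)] a compact totally disconnected set $Y\subset\R$;
\item[(ii)] a local diffeomorphism $x$, defined near $Y$, which fixes every point of $Y$ and has a nontrivial germ there;
\item[(iii)] a finite set of \emph{generators}, closed under inverses. Each generator is a homeomorphism $h:D_h\to h(D_h)$ between compact open subsets of $Y$, given with an extension to a diffeomorphism between open subsets of $\R$ which commutes with $x$ near $D_h$.
\end{enumerate}
Its \emph{orbits} are the classes of the equivalence relation on $Y$ generated by $y\sim h(y)$ for $y\in D_h$.
\end{defn}

\begin{lem}\label{lem:stable}
Let $E$ be a finite orbit. There are arbitrarily small disjoint compact open neighborhoods $V_e$ in $Y$ of the points $e\in E$ with the following property. For each generator $h$,
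\[
V_e\cap D_h=\emptyset\ \text{ if }e\notin D_h,\qquad V_e\subset D_h\text{ and }h(V_e)=V_{h(e)}\ \text{ if }e\in D_h .
\]
Moreover, every orbit meeting $\bigcup V_e$ is finite.
\end{lem}

\begin{proof}
Fix $p\in E$. For each $e\in E$ choose a word $k_e$ in the generators which carries $p$ to $e$, with $k_p=\id$. The finitely many words $k_{h(e)}^{-1}hk_e$ fix $p$, commute with $x$ near $p$, and preserve the germ of $Y$ at $p$. By Lemma \ref{lem:fix}, the group that they generate acts on the germ of $Y$ through its orientation character. So $p$ has arbitrarily small compact open neighborhoods $V$ in $Y$ which are invariant under these words, and on which they act through a group of order at most two.

Put $V_e=k_e(V)$. The sets $D_h$ are open and closed in $Y$, so the stated property holds when $V$ is small. Every orbit meeting $\bigcup V_e$ has at most $2|E|$ points.
\end{proof}

\begin{thm}\label{thm:finite}
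Every orbit of a commuting system is finite.
\end{thm}

\begin{proof}
Choose $\delta>0$ so that each generator $h$ is defined and commutes with $x$ on the closed $\delta$-neighborhood of $D_h$, and so that this neighborhood meets $Y$ only in $D_h$. The functions $h''/h'$ are bounded on these neighborhoods.

Let $\Lambda$ be the union of the infinite orbits. It is compact by Lemma \ref{lem:stable}. Suppose that it is nonempty and put $p_0=\max\Lambda$. The orbit of $p_0$ is an infinite, connected, locally finite graph. It therefore contains a path $p_0,p_1,\ldots$ of distinct points, with $p_{n+1}=h_n(p_n)$ for generators $h_n$.

The map $h_n$ carries the germ of $\Lambda$ at $p_n$ onto the germ of $\Lambda$ at $p_{n+1}$. Put $I_0=[p_0,\infty)$. Inductively, let $I_{n+1}$ be the closure of the component of $\R\setminus\Lambda$ which contains the images of the interior points of $I_n$ close to $p_n$. Then $p_n$ is an endpoint of $I_n$, so each component occurs at most twice. It follows that, from some index $n_0$ on, the lengths $|I_n|$ are summable and smaller than $\delta$.

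For $n\ge n_0$ both endpoints of $I_n$ lie in $\Lambda\cap D_{h_n}$. Their images lie in $\Lambda$, so $h_n(I_n)\supset I_{n+1}$. The same argument for $h_n^{-1}$ gives equality. By Lemma \ref{lem:distortion}, the germ of $x$ at $p_{n_0}$ is trivial. This contradicts the definition of a commuting system.
\end{proof}

\chapter{A Heisenberg group of germs in the plane}

Let $A$ be the free abelian group with basis $e_1,e_2,\ldots$, and identify $\Z^k$ with the span of $e_1,\ldots,e_k$. Put $\beta(m,n)=\sum_i m_{2i-1}n_{2i}$. The \emph{Heisenberg group} $H$ is the set $\Z\times A$ with the product
\[
(a,m)(a',m')=(a+a'+\beta(m,m'),\,m+m').
\]

\section{An action on the cylinder}

Choose a map $j\mapsto i(j)$ of the positive integers which takes every value infinitely often. Put
\[
\kappa_j=2^{(j+1)!},\qquad \varepsilon_j=\kappa_j/\kappa_{j+1}=\kappa_j^{-j-1},\qquad \alpha(n)=\sum_{j\ge1}\frac{n_{i(j)}}{\kappa_{j+1}}\quad(n\in A).
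\]
Then
\begin{equation}\label{eq:resonance}
\kappa_j\alpha(n)\equiv\varepsilon_j\ell_j(n)\pmod 1,\qquad\text{where}\quad \ell_j(n)=\sum_{j'\ge j}\frac{\kappa_{j+1}}{\kappa_{j'+1}}\,n_{i(j')} .
\end{equation}
The linear form $\ell_j$ satisfies
\begin{equation}\label{eq:form}
|\ell_j(n)-n_{i(j)}|\le2\varepsilon_{j+1}\|n\|_\infty,\qquad |\ell_j(n)|\le2\|n\|_\infty .
\end{equation}
Define
\[
c(n,\theta)=\sum_{j\ge1}j\,\Bigl(\sin^2\bigl(\pi\kappa_j(\theta+\alpha(n))\bigr)-\sin^2(\pi\kappa_j\theta)\Bigr).
\]
By \eqref{eq:resonance}, for fixed $n$ and $k$ the $C^k$ norm of the $j$th term is $O(j\kappa_j^k\varepsilon_j)$. Hence $c(n,\cdot)$ is smooth and $1$-periodic. It is a sum of coboundaries, so
\begin{equation}\label{eq:action}
n\cdot(\theta,u)=(\theta+\alpha(n),\,u+c(n,\theta))
\end{equation}
defines an action of $A$ on $\R/\Z\times\R$. We call $u$ the \emph{height}. The point of the construction is that at $\theta=0$ every term of the series for $c$ is nonnegative.

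\begin{lem}\label{lem:barrier}
For all $k$ and $R$, every connected component of $\{n\in\Z^k: c(n,0)\le R\}$ in the standard graph on $\Z^k$ is finite.
\end{lem}

\begin{proof}
Let $n^0$ belong to this set. For $1\le l\le k$ choose $j_l>2R$ with $i(j_l)=l$. By \eqref{eq:form}, if these indices are large, then the forms $\ell_{j_l}$ are linearly independent on $\R^k$ and the bounded set
\[
\Pi=\{n\in\Z^k: |\varepsilon_{j_l}\ell_{j_l}(n)|\le1/4\text{ for }1\le l\le k\}
\]
contains $n^0$. One step in the graph changes $\varepsilon_j\ell_j$ by at most $1/8$. So at the first point $n$ where a path from $n^0$ leaves $\Pi$, we have $1/4<|\varepsilon_j\ell_j(n)|\le1/2$ for some $j=j_l$. At that point $c(n,0)\ge j/2>R$. The component of $n^0$ is thus contained in $\Pi$.
\end{proof}

If $n\ne0$ and $\alpha(n)\in\Z$, then $c(\cdot,0)$ would be periodic with period $n$, and so bounded on an infinite path in some $\Z^k$. By the lemma, $\alpha:A\to\R/\Z$ is therefore injective. In particular its image is dense and the action is free.

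\section{The pseudogroup}

Let $\Omega_l=\{u<-l-1\}$, put $\Omega=\Omega_1$, and let
\[
U_l=\{y\in\Omega_l: e_l\cdot y\in\Omega_l\}.
\]
We restrict $e_l$ to $U_l$. A \emph{local orbit} is an orbit in $\Omega$ of the pseudogroup generated by these restrictions.

\begin{lem}\label{lem:discs}
There are closed smooth discs $D_k$ and finite sets $O_k\subset A$, for $k\ge1$, with the following properties.
\begin{enumerate}
\item[(i)] The discs $nD_k$, for $k\geq1$ and $n\in O_k$, lie in $\Omega$, are pairwise disjoint, have diameter less than $1$, and have dense union in $\Omega$.
\item[(ii)] If $n\in O_k$ and $nD_k$ meets $U_l$, then $nD_k\subset U_l$ and $n+e_l\in O_k$. If $nD_k$ meets $e_lU_l$, then $nD_k\subset e_lU_l$ and $n-e_l\in O_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $y\in\Omega$ \emph{good} if $y=n^0\cdot(0,u_0)$ for some $n^0$ and $u_0$, and no point of $A\cdot y$ has integer height. The second condition excludes countably many $u_0$, so good points are dense.

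All points of $A\cdot y$ have height at least $u_0$. Hence only the generators $e_l$ with $l<|u_0|$ can be applied along the local orbit of $y$. Choose $k\ge|u_0|$ with $n^0\in\Z^k$. The local orbit corresponds to a connected subset of $\{n\in\Z^k: c(n,0)\le-u_0\}$, and so it is finite by Lemma \ref{lem:barrier}. Write it as $O\cdot y$ with $O\subset A$.

Let $D$ be a small closed disc around $y$. The discs $nD$, $n\in O$, are disjoint and miss $\Omega_l$ for large $l$. For the remaining $l$, no point of $O\cdot y$ is on the boundary of $U_l$ or $e_lU_l$. So (ii) holds for this family if $D$ is small enough. In particular the family is a union of local orbits.

Now run through a countable basis of open subsets of $\Omega$. Whenever a basic set misses the families already chosen, pick a good point in it and add a family as above. Its local orbit misses the earlier families, so the new discs can be taken disjoint from them. The union obtained is dense.
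\end{proof}

Identify each $D_k$ with the unit disc, with polar coordinates $(\rho,\vartheta)$, and give it the vector field
\[
\exp\bigl(-\rho^2/(1-\rho^2)\bigr)\,\partial_\vartheta .
\]
Transport this field to $nD_k$ by $n$, for $n\in O_k$, and extend by zero. Call the result $v_k$. Let $v_{k,l}$ be the field equal to $\beta(e_l,n)v_k$ on $nD_k$ and to zero elsewhere.

We now pass to the double cover $\R/2\Z\times\R$. Formula \eqref{eq:action} defines an action of $A$ there, which commutes with $\sigma(\theta,u)=(\theta+1,u)$. We pull back the sets and vector fields above and keep their names. The coordinate
\[
\zeta=e^{i\pi\theta}/\log(-u)
\]
identifies $\Omega$ with the punctured disc $T\setminus\{0\}$, where $T=\{|\zeta|<1/\log2\}$. In this coordinate $\sigma(\zeta)=-\zeta$, and
\[
n\cdot\zeta=\frac{e^{i\pi\alpha(n)}\,\zeta}{1+|\zeta|\log\bigl(1-c(n,\theta)e^{-1/|\zeta|}\bigr)} .
\]
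The denominator differs from $1$ by a smooth function which is flat at $0$. So every $n\in A$ extends to a local diffeomorphism fixing $0$.

Choose $\eta_k>0$ so small that $\eta_kv_k$, and $\eta_kv_{k,l}$ for $l\le k$, have $C^k$ norm at most $2^{-k}$ in the coordinate $\zeta$. We also take $\pi,\eta_1,\eta_2,\ldots$ linearly independent over $\Q$. Then
\[
v=\sum_k\eta_kv_k,\qquad v^{l}=\sum_k\eta_kv_{k,l}
\]
are smooth vector fields on the plane. They vanish to infinite order outside the interiors of the discs. Put $\varphi^a=\exp(av)$ and $\varphi=\varphi^1$, and define
\[
g_l=e_l\circ\exp(v^l)\quad\text{on the open set }U_l\cup\{0\}.
\]
The flows preserve this set by Lemma \ref{lem:discs}(ii).

\begin{thm}\label{thm:germs}
The groupoid of germs of the pseudogroup on $T$ generated by $\sigma$, $\varphi$ and the $g_l$ is Hausdorff and preserves orientation. Its isotropy group at $0$ is $H\times\langle\sigma\rangle$, with $\varphi=(1,0)$ and $g_l=(0,e_l)$. The central elements
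\[
z_j=\sigma\varphi^j\qquad(j\ge1)
\]
have infinite order and derivative $-\id$ at $0$. No two of them are conjugate as germs of diffeomorphisms.
\end{thm}

\begin{proof}
Consider a word in the generators whose image in $H\times\langle\sigma\rangle$ is $((a,m),\sigma^\epsilon)$, with $\epsilon\in\{0,1\}$. We claim that, wherever it is defined, it acts as
\[
\sigma^\epsilon\circ m\circ\varphi^{\,a+\beta(m,n)}\ \text{ on }nD_k,\qquad \sigma^\epsilon\circ m\ \text{ outside the discs}.
\]
This holds for the generators and their inverses. It is preserved under composition, because the local action of $A$ preserves $v$ and
\[
\bigl(a'+\beta(m',n)\bigr)+\bigl(a+\beta(m,n+m')\bigr)=\bigl(a+a'+\beta(m,m')\bigr)+\beta(m+m',n).
\]
So words with the same image agree on their common domain.

A word with nontrivial image has a nowhere dense set of fixed points. Indeed, if $(m,\epsilon)\ne(0,0)$, then it changes $\theta$ by $\alpha(m)+\epsilon\notin2\Z$. Otherwise it is a restriction of $\varphi^a$ with $a\ne0$. Inside each disc this map fixes only the center and finitely many circles, and the discs have dense union. It follows that two words have the same germ either at every point of their common domain or at none. Hence the groupoid is Hausdorff and has the stated isotropy group.

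The derivative of $\varphi$ at $0$ is the identity, so that of $z_j$ is $-\id$. Finally, $z_j^2=\varphi^{2j}$ has eigenvalues $e^{\pm2ij\eta_k}$ at the centers of the discs of the $k$th family. Its eigenvalues at every other fixed point are equal to $1$. Every neighborhood of $0$ contains a center. A conjugacy between $z_j$ and $z_{j'}$ would therefore give $2j\eta_k\equiv\pm2j'\eta_{k'}\pmod{2\pi}$ for some $k$ and $k'$. This forces $j=j'$.
\end{proof}

\section{Realization by foliations}

\begin{prop}\label{prop:foliations}
The group of germs in Theorem \ref{thm:germs} is contained in the holonomy group of a leaf of a transversely oriented foliation of codimension two on a $4$-manifold. One can arrange either that the holonomy groupoid is Hausdorff or that the manifold is closed.
\end{prop}

\begin{proof}
List the generators of the pseudogroup as $h_i:W_i\to W_i'$. On the boundary of a half-plane $P$ choose a locally finite family of open intervals $J_i,J_i'$ with disjoint closures. In the manifold with boundary
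\[
(T\times\operatorname{int}P)\ \cup\ \bigcup_i\bigl((W_i\times J_i)\cup(W_i'\times J_i')\bigr),
\]
glue $W_i\times J_i$ to $W_i'\times J_i'$ by the product of $h_i$ and a diffeomorphism $J_i\to J_i'$. The fibers of the projection to $T$ define a foliation of the resulting manifold. Its holonomy groupoid on the transversal $T$ is the Hausdorff groupoid of Theorem \ref{thm:germs}.

For the closed example we store countably many diffeomorphisms in a single one, a device used in \cite{cf}. Let $\Delta$ be an open disc in $\{1<|\zeta|<2\}$, and move our germs to its center. Each of them is the germ of a diffeomorphism of $\Delta$ which is isotopic to the identity with compact support. The group of all such diffeomorphisms is simple \cite{thurston}, so it is generated by time one maps of compactly supported vector fields. Countably many such fields $\xi_1,\xi_2,\ldots$ therefore suffice to produce all our germs.

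Let $f(\zeta)=\zeta/2$, a diffeomorphism of $S^2$. The discs $f^j(\Delta)$ are disjoint. Choose positive integers $m_j$ so large that $\xi=\sum_j f^j_*\xi_j/m_j$ is smooth, and put $\gamma=\exp\xi$. Then
\[
f^{-j}\gamma^{m_j}f^j=\exp\xi_j\quad\text{on }\Delta .
\]
So all our germs are germs of elements of $\Gamma=\langle f,\gamma\rangle$. The fundamental group of a closed surface of genus two maps onto the free group of rank two, and hence onto $\Gamma$. The suspension of this action is a foliation of a closed $4$-manifold. Its holonomy groupoid on a fiber $S^2$ is the groupoid of germs of $\Gamma$.
\end{proof}

\chapter{Cocycles at loops of infinite order}

\section{Weights}

In this section $\G$ is effective, $\dim T=1$, and $(L,\mu)$ is any gerbe on $\G$.

Inside a bisection, $\B_\infty$ is identified with a closed set of fixed points of a local diffeomorphism. This set contains no interval, since the germs along such an interval would be trivial. The product map $\B_\infty^{(n)}\to\B_\infty$ is a local homeomorphism. The sets in the following definition therefore form a basis of $\B_\infty^{(n)}$.

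\begin{defn}
An \emph{$n$-cell} is a compact open subset of $\B_\infty^{(n)}$ contained in a product $W_0\times\cdots\times W_n$ of bisections. The maps \eqref{eq:structure} send cells homeomorphically onto cells. A \emph{finite system} is a finite set $\Sy$ of cells which is closed under these maps.
\end{defn}

For a finite system $\Sy$, let $P^{\Sy}_n$ be the direct sum of the spaces $\Gamma(U,\F_n|_U)$ over its $n$-cells $U$, modulo the following relations. Whenever $V\subset U$ are cells of $\Sy$, a section over $V$ is identified with its extension by zero over $U$. This is a precyclic module. A compact subset of the intersection of two cells lies in a cell contained in both. So \eqref{eq:MV} gives
\begin{equation}\label{eq:colimit}
C(\B_\infty)=\varinjlim_{\Sy}P^{\Sy},
\end{equation}
where the finite systems are directed by inclusion.

\begin{defn}
Let $t$ and the $d_i$ act on tuples of real numbers by \eqref{eq:structure}, with addition in place of composition. A \emph{weighting} of $\Sy$ assigns to each of its $n$-cells $U$ a locally constant map $w^U=(w_0,\ldots,w_n):U\to\R^{n+1}$ such that
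\begin{equation}\label{eq:weights}
\sum_jw_j=1,\qquad w^U|_V=w^V\ \ (V\subset U),\qquad w^{\phi U}\circ\phi=\phi\circ w^U\ \ (\phi=t,d_i).
\end{equation}
\end{defn}

Note that $w^U$ and $w^{U'}$ need not agree on all of $U\cap U'$, which may be noncompact.

\begin{prop}\label{prop:weights}
Every finite system has a weighting.
\end{prop}

\begin{proof}
We first solve \eqref{eq:weights} without asking for continuity. In each conjugacy class of $\B_\infty$ choose a loop $x$. Lemma \ref{lem:character} gives a real character $\chi$ of its centralizer with $\chi(x)=1$. For each $y$ in the class choose an arrow $k_y$ with $y=k_yxk_y^{-1}$. Given a string $(g_0,\ldots,g_n)$ over this class, put $y_j=g_j\cdots g_ng_0\cdots g_{j-1}$ and $y_{n+1}=y_0$. Since $y_j=g_jy_{j+1}g_j^{-1}$, we can define
\[
\bar w_j(g_0,\ldots,g_n)=\chi\bigl(k_{y_j}^{-1}g_jk_{y_{j+1}}\bigr).
\]
These numbers sum to $\chi(x)=1$ and are compatible with $t$ and the $d_i$.

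Let $Y$ be the disjoint union of all the cells of $\Sy$. The map $(g_0,\ldots,g_n)\mapsto r(g_0)$ identifies a cell $U\subset W_0\times\cdots\times W_n$ with a compact totally disconnected subset of $T$. This subset has a neighborhood diffeomorphic to an open subset of $\R$. Placing these neighborhoods disjointly in $\R$, we obtain an embedding $Y\subset\R$. Near $U$, let $x$ be the local diffeomorphism defined by the bisection $W_0\cdots W_n$. Its germ at a string is the product of that string.

Take as generators the maps $t$ and $d_i$ on the cells of $\Sy$, the inclusions between these cells, and the inverses of all these maps. The inclusions and the $d_i$ with $i<n$ are extended by the identity of $T$. The maps $t$ and $d_n$ are extended by $W_n$. These extensions commute with $x$ near the relevant cells, so we have a commuting system.

By Theorem \ref{thm:finite}, each orbit $E$ is finite. Take neighborhoods $V_e$ as in Lemma \ref{lem:stable}, each inside one cell of the disjoint union, and set $w=\bar w(e)$ on $V_e$. This solves \eqref{eq:weights} on $\bigcup V_e$, which is a compact open union of orbits. Finitely many such sets cover $Y$. Removing from each of them the preceding ones gives a partition of $Y$ into compact open unions of orbits. The solutions on the parts form a weighting.
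\end{proof}

\begin{thm}\label{thm:Szero}
The operator $S$ is zero on $HC_*(C(\B_\infty))$.
\end{thm}

\begin{proof}
Cyclic homology commutes with the direct limit \eqref{eq:colimit}, so it suffices to treat $P=P^{\Sy}$. Choose a weighting. Multiplication by its components defines operators $w_j$ on $P_n$, indexed modulo $n+1$, which satisfy
\[
\sum_jw_j=1,\qquad \lambda w_j=w_{j+1}\lambda,\qquad d_0(w_0+w_1)=w_0d_0,\qquad d_iw_0=w_0d_i\ \ (0<i<n).
\]
If $\lambda f=f$, then $(-1)^nd_nw_0f=d_0\lambda w_0f=d_0w_1f$. Consequently
\[
b\,w_0f=d_0(w_0+w_1)f+\sum_{0<i<n}(-1)^id_iw_0f=w_0\,b'f .
\]
Applying this to the image of $N$, we find $b\,w_0N=w_0\,b'N=w_0N\,b$. So $w_0N$ is a chain map from $(P/(1-\lambda)P,b)$ to $(P,b)$. Modulo the image of $1-\lambda$,
\[
w_0Nf=\sum_j\lambda^jw_{-j}f\equiv\sum_jw_{-j}f=f .
\]
Thus $I$ is surjective. Since $SI=0$, the theorem follows.
\end{proof}

\begin{rmk}
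This contains the Selberg principle in its usual form. Let $\tau$ be a trace on $C_c^\infty(\G,L)$ which vanishes on $C_0^{\fin}$, and let $e$ be an idempotent matrix over this algebra. The Chern character shows that the class of $\operatorname{tr}e$ in $HC_0$ is in the image of $S$. Hence $\tau(\operatorname{tr}e)=0$.
\end{rmk}

\section{Traces}

Now let the gerbe be trivial and let $\G$ be effective with $\dim T=2$. Suppose that one of its isotropy groups contains the group of germs $Z=H\times\langle\sigma\rangle$ of Theorem \ref{thm:germs}. Let $\mathcal O_j\subset\B_\infty$ be the conjugacy class of $z_j$ in $\G$. These classes are distinct.

In the domain of a local diffeomorphism, the fixed points with derivative $-\id$ form a closed set, and each of them is an isolated fixed point. Hence $\mathcal O_j$ is discrete, and is both open and closed in $\B$. It follows that $C(\mathcal O_j)$ is a direct summand of $C(\B)$. It also follows that
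\[
\tau_j(f)=\sum_{g\in\mathcal O_j}f(g)
\]
is a finite sum, and defines a continuous trace on $C_c^\infty(\G)$ which vanishes on $C_0^{\fin}$.

\begin{thm}\label{thm:traces}
The classes of $\tau_1,\tau_2,\ldots$ are linearly independent in $HP^0(C_c^\infty(\G))$.
\end{thm}

\begin{proof}
Send a tuple in $Z$ with product $z_j$ to the germ of the constant function $1$ at the corresponding isolated point of $\B^{(n)}$. This defines a morphism of precyclic modules
\[
\iota_j:P(Z,z_j)\to C(\mathcal O_j)\subset C(\B).
\]

The center of $Z$ is $\Z\times\langle\sigma\rangle$, in which $\langle z_j\rangle$ has finite index. So $Z/\langle z_j\rangle$ is an extension of $A$ by a finite group, and has the same complex homology as $A$. The projection of the center to $\Z$ sends $z_j$ to $j$. Therefore the class of the extension $Z$ of $Z/\langle z_j\rangle$ corresponds, up to sign, to $\omega/j$, where
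\[
\omega=\sum_i e_{2i-1}^*\wedge e_{2i}^*\in H^2(A;\C)
\]
is the class of $H$. The power $\omega^m$ is nonzero on the fundamental class of $\Z^{2m}\subset A$. By Theorem \ref{thm:burghelea}, there is a class $c_{j,m}\in HC_{2m}(P(Z,z_j))$ with $S^mc_{j,m}=[z_j]$.

By Theorem \ref{thm:crainic}(a), we may regard $\iota_jc_{j,m}$ as an element of $HC_{2m}(C)$. Then
\[
\langle S^m\tau_k,\ \iota_jc_{j,m}\rangle=\tau_k(\iota_j[z_j])=\delta_{jk}.
\]
So no nontrivial linear combination of the $\tau_k$ is annihilated by a power of $S$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item[(1)] Let $\G$ be the holonomy groupoid of a smooth foliation of codimension one, or any effective \'etale groupoid over a $1$-manifold. For every gerbe $(L,\mu)$ on $\G$, the inclusion of $C^{\fin}$ induces isomorphisms
\[
HP_*(C^{\fin})\cong HP_*(C_c^\infty(\G,L)),\qquad HP^*(C_c^\infty(\G,L))\cong HP^*(C^{\fin}).
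\]
\item[(2)] For a transversely oriented smooth foliation of codimension one,
\[
HP^i(C_c^\infty(\G))\cong\bigoplus_{k\equiv i+1\ (\mathrm{mod}\ 2)}H^k(B\G;\C).
\]
\item[(3)] For every $q\ge2$ there is a transversely oriented smooth foliation of codimension $q$ on a closed manifold for which
\[
HP^0(C_c^\infty(\G))\to HP^0(C^{\fin})
\]
has infinite dimensional kernel. There is also such a foliation, on a noncompact manifold, whose holonomy groupoid is Hausdorff.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:Szero} and \eqref{eq:periodic}, the periodic homology and cohomology of $C(\B_\infty)$ vanish. The long exact sequences of \eqref{eq:fin} give (1).

An orientation preserving germ of $(\R,0)$ of finite order is trivial. So in (2) we have $\B\setminus\B_\infty=T$, and \eqref{eq:closed} gives an exact sequence
\[
0\to C(T)\to C(\B)\to C(\B_\infty)\to0 .
\]
The same vanishing shows that $HP^*(C(\B))\cong HP^*(C(T))$. Now (2) follows from the two parts of Theorem \ref{thm:crainic}.

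For $q=2$, statement (3) follows from Proposition \ref{prop:foliations} and Theorem \ref{thm:traces}. For $q>2$, take the product with a torus $X$ of dimension $q-2$ foliated by points. The holonomy groupoid becomes $\G\times X$. Extension of chains by constants along $X$, and evaluation at a point of $X$, are morphisms of precyclic modules whose composite is the identity of the module of $\G$. The pullbacks of the $\tau_j$ under evaluation therefore remain linearly independent in periodic cyclic cohomology. They are again supported on loops of infinite order.
\end{proof}

\begin{thebibliography}{99}
\bibitem{angel} E.~Angel, \emph{A Geometric Construction of Cyclic Cocycles on Twisted Convolution Algebras}, Ph.D. thesis, University of Colorado, 2010.
\bibitem{besicovitch} A.~S.~Besicovitch, A problem on topological transformations of the plane II, \emph{Proc. Cambridge Philos. Soc.} 47 (1951), 38--45.
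\bibitem{bb} P.~Blanc and J.-L.~Brylinski, Cyclic homology and the Selberg principle, \emph{J. Funct. Anal.} 109 (1992), 289--330.
\bibitem{bn} J.-L.~Brylinski and V.~Nistor, Cyclic cohomology of \'etale groupoids, \emph{K-Theory} 8 (1994), 341--365.
\bibitem{burghelea} D.~Burghelea, The cyclic homology of the group rings, \emph{Comment. Math. Helv.} 60 (1985), 354--365.
\bibitem{cf} D.~Calegari and M.~Freedman, Distortion in transformation groups, \emph{Geom. Topol.} 10 (2006), 267--293.
\bibitem{connes94} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
\bibitem{crainic} M.~Crainic, Cyclic cohomology of \'etale groupoids: the general case, \emph{K-Theory} 17 (1999), 319--362.
\bibitem{cm} M.~Crainic and I.~Moerdijk, A homology theory for \'etale groupoids, \emph{J. Reine Angew. Math.} 521 (2000), 25--46.
\bibitem{ff} B.~Farb and J.~Franks, Groups of homeomorphisms of one-manifolds III: nilpotent subgroups, \emph{Ergodic Theory Dynam. Systems} 23 (2003), 1467--1484.
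\bibitem{goodwillie} T.~Goodwillie, Cyclic homology, derivations, and the free loopspace, \emph{Topology} 24 (1985), 187--215.
\bibitem{kopell} N.~Kopell, Commuting diffeomorphisms, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 165--184.
\bibitem{loday} J.-L.~Loday, \emph{Cyclic Homology}, second edition, Springer, 1998.
\bibitem{navas} A.~Navas, \emph{Groups of Circle Diffeomorphisms}, University of Chicago Press, 2011.
\bibitem{nistor} V.~Nistor, Group cohomology and the cyclic cohomology of crossed products, \emph{Invent. Math.} 99 (1990), 411--424.
\bibitem{sacksteder} R.~Sacksteder, Foliations and pseudogroups, \emph{Amer. J. Math.} 87 (1965), 79--102.
\bibitem{schwartz} A.~J.~Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds, \emph{Amer. J. Math.} 85 (1963), 453--458.
\bibitem{thurston} W.~Thurston, Foliations and groups of diffeomorphisms, \emph{Bull. Amer. Math. Soc.} 80 (1974), 304--307.
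\bibitem{tuxu} J.-L.~Tu and P.~Xu, Chern character for twisted K-theory of orbifolds, \emph{Adv. Math.} 207 (2006), 455--483.
\end{thebibliography}

\end{document}
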